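\documentclass{birkjour}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Nonlinear Spectral Singularities at Arbitrary Intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known derivations of the laser output intensity from nonlinear spectral singularities are of first order in the nonlinearity. We remove this restriction for a homogeneous slab with an intensity-dependent permittivity and gain. When the imaginary part of the permittivity is small, we prove that all purely outgoing waves are even or odd and form one branch for each mode number $m$. We express the gain along these branches by a quadrature, with an error $O(m^{-2})$. For a Kerr slab these results are uniform over all intensities. The limiting gain is then an increasing function of the intensity if and only if the refractive index $\eta$ is at least 3. For $1<\eta<3$ the slab has lasing states below the linear threshold. For every $\eta>1$ the intensity diverges at the finite gain $\Gamma(1/4)^4/(4\pi^2\eta L)$, where $L$ is the thickness of the slab.
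\end{abstract}

\subjclass{34L25, 34C29, 78A60}
\keywords{Nonlinear spectral singularity, laser, Kerr nonlinearity, adiabatic invariant, output intensity}

\maketitle

\section{Introduction}

Spectral singularities go back to Naimark's study of Schr\"odinger operators with complex potentials \cite{naimark}. Mostafazadeh identified them with purely outgoing waves of real frequency \cite{prl-2009}, derived the laser threshold condition from their existence \cite{pra-2011}, and extended them to nonlinear equations \cite{prl-2013}. His review \cite{review} singles out two applications to a slab of thickness $L$, refractive index $\eta$, and Kerr coefficient $\sigma>0$. These are the formulas
\be
g_{th}=\frac2L\ln\frac{\eta+1}{\eta-1},\qquad I=\frac{f(\eta)(g-g_{th})}{\sigma g_{th}}
\label{old}
\ee
for the threshold gain and the output intensity. There $f$ is positive, and it is inferred that the slab does not emit for $g<g_{th}$ and that its output grows linearly for $g>g_{th}$.

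The second formula comes from first-order perturbation theory, with the wavelength held fixed and the complex index allowed to adjust \cite{pra-2013}. Ghaemi-Dizicheh, Mostafazadeh, and Sar{\i}saman \cite{GMS} repeated the calculation at fixed $\eta$ and found
\be
f(\eta)=\frac{4\eta^3(\eta^2-1)}{\eta^2-9}\ln\frac{\eta+1}{\eta-1}.
\label{gms}
\ee
This is infinite for $\eta=3$ and negative for $\eta<3$. They offered three readings of the negative sign: the method fails, the slab does not lase, or $\eta$ must shift. The extensions to bilayers, mirrors, and coatings \cite{bilayer,DMS,coating} are also of first order.

The aim of this article is to obtain the relation between gain and intensity without expanding in the nonlinearity. We consider
\begin{align}
&\psi''+k^2\left[N(|\psi|^2)-i\gamma S(|\psi|^2)\right]\psi=0,\qquad |x|\le L/2,
\label{helm}\\
&\psi'(\pm L/2)=\pm ik\,\psi(\pm L/2),
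\label{out}
\end{align}
where $k>0$, $\gamma$ is real, and $N$ and $S$ are smooth real functions on $[0,\infty)$ with
\be
N(0)=\eta^2>1,\quad N'\ge0,\quad S(0)=1,\quad S>0,\quad (\rho S(\rho))'\ge0.
\label{hyp}
\ee
The \emph{Kerr slab} has $N(\rho)=\eta^2+\sigma\rho$ with $\sigma>0$, and $S=1$. Conditions (\ref{hyp}) also allow a saturable index and a saturable gain, such as $S=(1+\rho/\rho_s)^{-1}$.

\begin{defn}
A nonzero solution of (\ref{helm}) and (\ref{out}) is called a \emph{lasing state}, and the corresponding $k^2$ a \emph{nonlinear spectral singularity} \cite{prl-2013}. The output intensities are $y_\pm/2$, where $y_\pm:=|\psi(\pm L/2)|^2$. The gain coefficient is $g:=k\gamma/\eta$.
\end{defn}

The linear refractive index $\mathfrak n$ satisfies $\mathfrak n^2=\eta^2-i\gamma$. Thus $g$ and $\eta$ agree with $-2k\,\mathrm{Im}\,\mathfrak n$ and $\mathrm{Re}\,\mathfrak n$ up to relative errors $O(\gamma^2)$. The typical gain media of \cite{review} have $\gamma\ll1$, and $\gamma$ will be our only small parameter.

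Theorem~\ref{thm1} classifies the lasing states in this regime. Theorems~\ref{thm2} and~\ref{thm3} give the consequences for the Kerr slab. In particular, they explain the negative values of (\ref{gms}): the slab does have lasing states, on a branch that starts towards lower gain and later turns around.

Several ingredients have precedents. Lossless Kerr films can be solved by elliptic functions \cite{chen-mills}. Holmes \cite{holmes} and Doelman \cite{doelman} studied the Ginzburg--Landau equation by perturbing the same integrable oscillator. For saturable gain at constant index, the intensity equations of the envelope approximation were integrated by Rigrod \cite{rigrod} and, with interference included, by Agrawal and Lax \cite{agrawal-lax}. Within an envelope approximation, the even or odd character of perfectly absorbed waves in a Kerr slab was noted in \cite{reddy}. The averaging method we use is classical \cite{SVM}.

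\section{An Adiabatic Invariant for the Slab Laser}

Let a dot denote the derivative with respect to $s:=kx$, and set
\begin{align*}
&\rho:=|\psi|^2, && q+iJ:=\psi^*\dot\psi, && E:=|\dot\psi|^2+V(\rho),\\
&V(\rho):=\int_0^\rho N(\rho')\,d\rho', && W(\rho):=\rho V(\rho).
\end{align*}
Equation (\ref{helm}) and the identity $q^2+J^2=\rho|\dot\psi|^2$ give
\begin{align}
&\dot\rho=2q,\qquad \dot q=E-W'(\rho),\qquad \dot J=\gamma\rho S(\rho),\qquad \dot E=2\gamma JS(\rho),
\label{sys}\\
&q^2=P(\rho):=E\rho-W(\rho)-J^2.
\label{P}
\end{align}
With $y:=y_+$, the boundary condition at the right face reads
\be
\rho=J=y,\qquad q=0,\qquad E=y+V(y).
\label{face}
\ee
In a lasing state $J$ passes from $-y_-<0$ to $y_+>0$, so $\gamma>0$. Hence $J$ increases strictly and has exactly one zero, at which $E$ attains its minimum.

For $\gamma=0$, both $E$ and $J$ are constant. By (\ref{hyp}), $W''=2N+\rho N'>0$. If $P$ takes a positive value on $[0,\infty)$, it therefore has exactly two zeros there, $0\le b<a$. They are simple, and $\rho$ oscillates between them. The period and the average over a period are
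\[
T=\int_b^a\frac{d\rho}{\sqrt P},\qquad \av{\phi}=\frac1T\int_b^a\frac{\phi\,d\rho}{\sqrt P}.
\]
At the point (\ref{face}) we have $P'(y)=y[1-N(y)]<0$, so $a=y$.

Averaging the last two equations in (\ref{sys}) gives, in the variable $\tau=\gamma s$,
\be
\frac{dJ}{d\tau}=\av{\rho S},\qquad \frac{dE}{d\tau}=2J\av S.
\label{avg}
\ee
These equations have a first integral, the weighted area
\be
A(E,J):=\int_b^aS(\rho)\sqrt{P(\rho)}\,d\rho,
\ee
because
\be
A_E=\tfrac12T\av{\rho S}>0,\qquad A_J=-TJ\av S.
\label{dA}
\ee
Let $A_*(y):=A(y+V(y),y)$. Follow (\ref{avg}) backwards from (\ref{face}). While $J>0$, $E$ decreases and $A$ stays fixed, so the oscillation remains bounded and does not shrink to a point. The trajectory therefore reaches $J=0$ in a finite time. We denote this arc by $C_y$. It is the graph over $0\le J\le y$ determined by $A(E,J)=A_*(y)$.

\begin{defn}
The \emph{gain function} and the \emph{phase function} of the slab are
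\be
G(y):=2\int_{C_y}\frac{dJ}{\av{\rho S}},\qquad \Theta(y):=2\int_{C_y}\frac{dJ}{T\av{\rho S}},
\label{G}
\ee
where $J$ runs from $0$ to $y$.
\end{defn}

\begin{lem}\label{lem1}
For all $y>0$, $A_*'(y)>0$. Moreover, $J\le a$ on $C_y$.
\end{lem}

\begin{proof}
Let $\nu:=N(y)>1$, and consider the oscillation with $\gamma=0$ and the data (\ref{face}). By (\ref{dA}),
\[
A_*'(y)=\tfrac12T\left[(1+\nu)\av{\rho S}-2y\av S\right].
\]
The function $\zeta:=(J-iq)/\rho$ is periodic, has a positive real part, and satisfies $\dot\zeta=i(N-\zeta^2)$. Hence
\[
-i\frac{d}{ds}\ln(\sqrt\nu+\zeta)=\sqrt\nu-\zeta-\frac{\nu-N}{\sqrt\nu+\zeta}.
\]
Average this and take the real part. Since $N\le\nu$ on $[b,y]$, we find $y\av{1/\rho}\le\sqrt\nu$. Because $\rho S$ is nondecreasing and $1/\rho$ is decreasing, Chebyshev's integral inequality gives $\av S\le\av{\rho S}\av{1/\rho}$. Therefore
\[
A_*'(y)\ge\tfrac12T(\sqrt\nu-1)^2\av{\rho S}>0.
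\]
At a point of $C_y$ with $0<J<y$ we now have $A(E,J)>A_*(J)$, so $E>J+V(J)$. This means $P(J)>0$, and hence $J<a$.
\end{proof}

\section{Lasing States beyond Perturbation Theory}

Fix any $y_{\max}>0$ and set $\mu:=y$. For the Kerr slab we also allow $y_{\max}=\infty$, in which case we set $\mu:=\sigma y/N(y)$. In both cases $\mu$ ranges over a bounded interval, whose closure we call $\cM$.

\begin{thm}\label{thm1}
Assume (\ref{hyp}). There are $m_0$ and $\gamma_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For every integer $m\ge m_0$ and every $y\in(0,y_{\max})$ there is a lasing state $\psi_{m,y}$ with $y_+=y_-=y$. It has parity $(-1)^m$, and $|\psi_{m,y}|$ has $m$ local minima inside the slab.
\item[(b)] Its parameters $g_m(y)$ and $\gamma_m(y)$ satisfy
\be
\eta L\,g_m(y)=G(y)+O(m^{-2}),\qquad
\frac{m\gamma_m(y)}{\sqrt{N(y)}}=\frac{\Theta(y)}{\sqrt{N(y)}}+O(m^{-2}).
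\label{law}
\ee
The left-hand sides and the leading terms extend to smooth positive functions of $\mu\in\cM$. The estimates are uniform on $\cM$ and hold also for $\mu$-derivatives of any fixed order.
\item[(c)] Up to a constant phase, every lasing state with $\gamma\le\gamma_0$ and $y_\pm<y_{\max}$ is one of the $\psi_{m,y}$.
\end{itemize}
\end{thm}

\begin{proof}
We solve (\ref{sys}) backwards from the data (\ref{face}). The system does not involve $k$, so $k$ can be chosen afterwards to fit the slab.

\emph{Step 1: Rescaling.} Let $\nu:=N(y)$, $\delta:=1/\nu$, $\alpha:=\gamma/\sqrt\nu$, and
\[
\rho=y\hat\rho,\quad q=y\sqrt\nu\,\hat q,\quad J=yj,\quad E=y\nu\hat E,\quad \hat s=\sqrt\nu\,(s-kL/2).
\]
With $\hat W(\hat\rho):=W(y\hat\rho)/(y^2\nu)$ and $\hat S(\hat\rho):=S(y\hat\rho)$, we obtain
\be
\frac{d\hat\rho}{d\hat s}=2\hat q,\quad
\frac{d\hat q}{d\hat s}=\hat E-\hat W',\quad
\frac{dj}{d\hat s}=\alpha\hat\rho\hat S,\quad
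\frac{d\hat E}{d\hat s}=2\alpha\delta j\hat S
\label{scaled}
\ee
on the surface $\hat q^2=\hat E\hat\rho-\hat W-\delta j^2$. The initial data are $\hat\rho=j=1$, $\hat q=0$, and $\hat E=\delta+\hat W(1)$.

All coefficients and data are smooth in $\mu$ on the closed interval $\cM$. For the Kerr slab with $y_{\max}=\infty$ this follows from
\[
\hat W=(1-\mu)\hat\rho^2+\tfrac12\mu\hat\rho^3,\qquad \delta=(1-\mu)/\eta^2.
\]
Initially $d\hat q/d\hat s=\delta-1<0$, so the oscillation is nondegenerate for every $\mu\in\cM$. The rescaled arcs $C_y$, including their limits at the ends of $\cM$, thus form a compact family of nondegenerate oscillations. We work in a neighborhood of this family.

\emph{Step 2: Averaging.} Write $\hat q^2=(\hat a-\hat\rho)(\hat\rho-\hat b)U$. Here $U$ is a second divided difference of $\hat W$, so it is smooth and positive. Define an angle $\theta$ by
\[
\hat\rho=\tfrac12(\hat a+\hat b)+\tfrac12(\hat a-\hat b)\cos\theta,\qquad
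\hat q=-\tfrac12(\hat a-\hat b)\sqrt U\sin\theta,
\]
with $\theta=0$ initially. Then $(\hat E,j,\theta)$ are smooth coordinates on the surface, and $d\theta/d\hat s=2\sqrt U+O(\alpha)$. For small $\alpha$ we may use $\theta$ as the independent variable. With $\ell:=\alpha\hat s$ and $\bz:=(\hat E,j,\ell)$, the system becomes
\[
d\bz/d\theta=\alpha H(\bz,\theta,\alpha;\mu),
\]
where $H$ is smooth and $2\pi$-periodic in $\theta$. The invariance of (\ref{scaled}) under $(\hat s,\hat q,\alpha)\to(-\hat s,-\hat q,-\alpha)$ gives
\be
H(\bz,-\theta,-\alpha)=H(\bz,\theta,\alpha).
\label{sym}
\ee
The mean of $H(\bz,\theta,0)$ over $\theta$ is
\[
\bar H=\frac{\hat T}{2\pi}\left(2\delta j\av{\hat S},\ \av{\hat\rho\hat S},\ 1\right),\qquad \hat T=\sqrt\nu\,T.
\]
Let $\bar\bz(\vartheta)$ solve $d\bar\bz/d\vartheta=\bar H(\bar\bz)$ with the same initial data. It runs along the rescaled $C_y$, with $d\bar j/d\vartheta>0$. By (\ref{G}), it reaches $\bar j=0$ at $\vartheta=-\vartheta_0$, where
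\be
\vartheta_0=\pi\Theta/\sqrt\nu,\qquad \bar\ell(-\vartheta_0)=-G/2.
\label{end}
\ee
By compactness it extends to $[-\vartheta_0-c_0,0]$, for some $c_0>0$ independent of $\mu$. We claim that, for $\alpha\theta$ in this interval,
\be
\bz(\theta)-\bar\bz(\alpha\theta)=
\begin{cases}O(\alpha)&\text{for all }\theta,\\ O(\alpha^2)&\text{for }\theta\in\pi\mathbb Z,\end{cases}
\label{est}
\ee
uniformly in $\mu$. We also claim that (\ref{est}) survives any fixed number of applications of $\partial_\mu$ and $\alpha\partial_\alpha$ at fixed $\theta$.

To see this, let $v_1(\bz,\theta):=\int_0^\theta[H(\bz,\theta',0)-\bar H(\bz)]d\theta'$. This is odd and periodic, so it vanishes on $\pi\mathbb Z$. The substitution $\bz=\bz_1+\alpha v_1(\bz_1,\theta)$ preserves (\ref{sym}) and gives
\[
d\bz_1/d\theta=\alpha\bar H(\bz_1)+\alpha^2H_1(\bz_1,\theta)+O(\alpha^3).
\]
By (\ref{sym}), $H_1$ is odd in $\theta$, so $v_2:=\int_0^\theta H_1d\theta'$ is periodic. The further substitution $\bz_1=\bz_2+\alpha^2v_2(\bz_2,\theta)$ gives
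\[
d\bz_2/d\theta=\alpha\bar H(\bz_2)+\alpha^3H_2(\bz_2,\theta,\alpha),
\]
with $H_2$ smooth and periodic. Gronwall's inequality on an interval of length $O(1/\alpha)$ yields $\bz_2(\theta)-\bar\bz(\alpha\theta)=O(\alpha^2)$. The same argument applies inductively to the differentiated equations, because $\partial_\mu$ and $\alpha\partial_\alpha$ preserve the order of each term. This proves the claim.

\emph{Step 3: Existence.} Set $\alpha=\beta/(m\pi)$ with $|\beta-\vartheta_0|\le c_0$, taking $c_0<\min\vartheta_0$. By (\ref{est}), $j(-m\pi)=\bar j(-\beta)+O(m^{-2})$, together with derivatives in $\beta$ and $\mu$. For large $m$, the equation $j(-m\pi)=0$ therefore has exactly one solution in this range. By the implicit function theorem it is smooth in $\mu$, and $\beta=\vartheta_0+O(m^{-2})$ together with its derivatives.

At $\theta=-m\pi$ we then have $q=J=0$, that is, $\psi^*\dot\psi=0$. For odd $m$, $\rho=b=0$, so $\psi=0$. For even $m$, $\rho=a>0$, so $\dot\psi=0$. Choose $k$ so that this point is $x=0$. Odd or even reflection produces a lasing state. The minima of $\rho$ on $x\ge0$ occur at the odd multiples of $\pi$ in $[-m\pi,0]$, which gives $m$ minima in the whole slab. Finally, $\eta Lg=\gamma kL=-2\ell(-m\pi)$. Hence (\ref{end}) and (\ref{est}) imply (\ref{law}). This proves (a) and (b).

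\emph{Step 4: There are no other states.} Fix a small $\gamma$, and note that $\alpha\le\gamma$. By (\ref{est}), $J$ vanishes at an angle $\theta_c(y)$ with $\alpha\theta_c=-\vartheta_0+O(\alpha)$. Let
\[
E_c(y):=E(\theta_c(y);y)=\min_\theta E(\theta;y).
\]
We show that $E_c$ is strictly increasing. At fixed $\theta$ and $\gamma$,
\be
y\,\partial_y\ln E=1+\frac{yN'}{N}+\left(y\frac{d\mu}{dy}\,\partial_\mu-\frac{yN'}{2N}\,\alpha\partial_\alpha\right)\ln\hat E,
\label{logder}
\ee
where $N$ and $N'$ are evaluated at $y$. The coefficients are smooth on $\cM$. By (\ref{est}), this expression differs by $O(\alpha)$ from its value for the averaged solution, which is a continuous function of $(\vartheta,\mu)$.

The averaged solution satisfies $A(E,J)=A_*(y)$, and $A_J=0$ at $J=0$. At $\vartheta=-\vartheta_0$ the value of (\ref{logder}) for this solution is therefore $yA_*'(y)/(EA_E)$. By Lemma~\ref{lem1} this is positive for $0<y<\infty$. Directly from (\ref{logder}), the value is 1 at $y=0$. It is 2 at $y=\infty$ for the Kerr slab, where $\delta=0$ and $\hat E$ is constant. By compactness there is $c_1>0$ such that, for small $\gamma$, $\partial_yE(\theta;y)>0$ whenever $|\alpha\theta+\vartheta_0|\le c_1$. For $y'>y$ sufficiently close to $y$, it follows that
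\[
E_c(y)\le E(\theta_c(y');y)<E(\theta_c(y');y')=E_c(y').
\]

Now take a lasing state as in (c). Computing the minimum of $E$ from each of the two faces gives $E_c(y_+)=E_c(y_-)$, so $y_+=y_-$. The functions $\psi(x)$ and $\psi(-x)$ then have the same Cauchy data at $L/2$ up to a phase. Hence $\psi(-x)=\pm\psi(x)$, and $q=J=0$ at $x=0$. This forces $\theta_c=-m\pi$ for an integer $m$ with $m\pi\alpha=\vartheta_0+O(\alpha)$. For small $\gamma_0$ we have $m\ge m_0$, and the uniqueness in Step~3 gives (c).
\end{proof}

The relation $\eta Lg=G(2I)$ is thus the replacement for (\ref{old}) at arbitrary intensity. In terms of $\gamma$, its error is $O(\gamma^2)$.

\section{Output Intensity of a Kerr Slab}

We now specialize to the Kerr slab. Since $G$ depends on $\sigma$ and $y$ only through $\sigma y$, we set $\sigma=1$ in the calculations. Let $u:=J^2$. Then
\[
P=E\rho-\eta^2\rho^2-\tfrac12\rho^3-u=\tfrac12(a-\rho)(\rho-b)(\rho+c),
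\]
where
\be
c=a+b+2\eta^2,\qquad 2E=(a+b)c-ab,\qquad 2u=abc.
\label{roots}
\ee
Let $\lambda:=(a-b)/(a+c)\in(0,\frac12)$, and let $\bK$ and $\bE$ be the complete elliptic integrals with parameter (squared modulus) $\lambda$. The substitution $\rho=a-(a-b)\sin^2\phi$ gives
\begin{align}
A&=\tfrac{\sqrt2}{15}(a+c)^{5/2}\left[2(1-\lambda+\lambda^2)\bE-(1-\lambda)(2-\lambda)\bK\right],\nonumber\\
R&:=\av\rho=b+(a-b)p,\qquad p:=\frac{\bE-(1-\lambda)\bK}{\lambda\bK}.
\label{R}
\end{align}
These make $G=2\int_{C_y}dJ/R$ explicit. The number $p$ is the mean of $\cos^2\phi$ with the weight $(1-\lambda\sin^2\phi)^{-1/2}$, so $\varepsilon:=1-2p\ge0$.

The standard formulas $\bK'=p\bK/[2(1-\lambda)]$ and $(\lambda p\bK)'=\bK/2$ imply
\be
\lambda(1-\lambda)\varepsilon'=\tfrac14\lambda(1+\varepsilon)^2-\varepsilon.
\label{ric}
\ee
Treating $a,b,c$ as independent variables, we obtain
\begin{align}
&R_a=\frac12-\frac{\lambda(1-p)^2}{2},\qquad R_b=\frac12+\frac{\lambda p^2}{2(1-\lambda)},\nonumber\\
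&R_c=\frac{\lambda^2\varepsilon'}{2}=\frac{(1-\lambda+\lambda p)^2}{2(1-\lambda)}-\frac12.
\label{Rabc}
\end{align}
At fixed $\eta$, the roots vary according to
\be
da=\frac{2(a\,dE-du)}{(a-b)(a+c)},\quad
db=\frac{2(du-b\,dE)}{(a-b)(b+c)},\quad
dc=\frac{2(c\,dE+du)}{(a+c)(b+c)},
\label{var}
\ee
and $dc=da+db$. With $\xi_1:=(1-p)/(a+c)$ and $\xi_2:=p/(b+c)$, this gives
\be
R_E=c(\xi_1+\xi_2)^2-a\xi_1^2-b\xi_2^2>0,\qquad
R_u=\xi_1^2+\xi_2^2+(\xi_1+\xi_2)^2>0.
\label{REu}
\ee

\begin{lem}\label{lem2}
For $0<\lambda\le\frac12$,
\[
\varepsilon\le\frac{\lambda}{8-5\lambda},\qquad R_c\ge\frac{\lambda^2p}{8(1-\lambda)}.
\]
\end{lem}

\begin{proof}
By (\ref{ric}), $\varepsilon=\lambda/8+\lambda^2/16+O(\lambda^3)$, so the first inequality holds strictly for small $\lambda$. If we substitute $\lambda/(8-5\lambda)$ for $\varepsilon$ in (\ref{ric}), the left-hand side exceeds the right-hand side by $\lambda^2(3-4\lambda)/(8-5\lambda)^2>0$. The two graphs therefore cannot meet. The first inequality implies $\frac14\lambda(1+\varepsilon)^2-\varepsilon\ge\frac18\lambda(1-\varepsilon)$, which is equivalent to the second.
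\end{proof}

We define the constants
\[
G_0:=2\eta\ln\frac{\eta+1}{\eta-1},\qquad
G_\infty:=\frac{\Gamma(1/4)^4}{4\pi^2}\approx4.377,
\]
and $B:=1+G_\infty-G_\infty^2/4\approx0.588$.

\begin{thm}\label{thm2}
For the Kerr slab with $\eta>1$, the gain function is bounded and satisfies $G>4$. It has the expansions
\begin{align}
G(y)&=G_0+\frac{\eta^2-9}{4\eta^2(\eta^2-1)}\,\sigma y+O(y^2)&&\text{as }y\to0,
\label{small}\\
G(y)&=G_\infty-\frac{B(\eta^2+1)}{\sigma y}+O(y^{-2})&&\text{as }y\to\infty.
\label{large}
\end{align}
Moreover, $G'(y)>0$ for all $y>0$ if and only if $\eta\ge3$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm1}, $G$ is smooth in $\mu\in[0,1]$, and hence bounded. Let $F:=2J\partial_E+R\partial_J$ be the vector field (\ref{avg}). Let $\tau(E,J)$ be the time that its flow takes to reach $(E,J)$ from $J=0$. Then $F\tau=1$, and $G(y)$ is the value of $2\tau$ at the endpoint (\ref{face}). Differentiating $\tau=\int dJ/R$, taken at constant $A$, gives
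\be
\tau_E=-A_E\int_0^J\frac{R_E}{R^2A_E}\,dJ'<0\qquad\text{for }J>0.
\label{tauE}
\ee
For $X:=JF=2u(\partial_E+R\partial_u)$, Eq.~(\ref{var}) gives
\be
Xa=2abc\,\xi_1,\qquad Xb=2abc\,\xi_2.
\label{X}
\ee

\emph{Step 1: The lower bound.} For $J>0$ we have $Xa>ab/2$ and $R\le(a+b)/2$. Hence $F(2J/a)=2R/a-2(Xa)/a^2<1$, and so $\tau>2J/a$. At the endpoint $J=a$, which gives $G>4$.

\emph{Step 2: A formula for $G'$.} For a smooth positive function $h(E,J)$, let
\[
Y_h:=h\partial_E+J\partial_J,\qquad M_h:=R-Y_hR,\qquad \cQ_h:=hM_h-X(h-E).
\]
We have $[F,Y_h]=F(h-E)\,\partial_E+M_h\partial_J$. Applying this to $\tau$, we find that $\Phi:=Y_h\tau$ satisfies
\[
X\Phi=M_h\Phi+|\tau_E|\,\cQ_h.
\]
On $C_y$, $X=RJ\,d/dJ$ and $\Phi=O(J)$ as $J\to0$. Also $M_h/R<1$ by (\ref{REu}). There is therefore no boundary term at $J=0$, and at the endpoint
\be
\Phi=\int_{C_y}\exp\left(\int_J^y\frac{M_h}{R}\frac{dJ'}{J'}\right)\frac{|\tau_E|\,\cQ_h}{RJ}\,dJ.
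\label{Phi}
\ee

Let $h_0:=E+a^2/2$, $Y:=Y_{h_0}$, and $M:=M_{h_0}$. Along the curve (\ref{face}), $Y=y\,d/dy$. From (\ref{roots}) and (\ref{var}),
\[
Ya=a,\qquad Yb=\frac{b(c-a)}{b+c},\qquad Yc=\frac{c(a+b)}{b+c}.
\]
Since $R$ is homogeneous of degree one in $(a,b,c)$, Euler's identity gives
\be
M=\frac{b(a+b)R_b+c(c-a)R_c}{b+c}\ge0.
\label{M}
\ee
We choose
\[
h:=h_0+\Delta,\qquad \Delta:=\tfrac1{16}(a-b)(ea-9b),\qquad e:=2\eta^2/c.
\]
Then
\begin{align}
&\tfrac12\,yG'(y)=\Phi+\Delta|\tau_E|\quad\text{at the endpoint},
\label{Gprime}\\
&\cQ_h=(h_0+\Delta)(M-\Delta R_E)-X(a^2/2+\Delta).
\label{Q}
\end{align}

\emph{Step 3: Monotonicity for $\eta\ge3$.} By Lemma~\ref{lem1}, $bc=2J^2/a\le2a$ on $C_y$. Hence $9b\le ea$ and $\Delta\ge0$. In view of (\ref{Phi}) and (\ref{Gprime}), it suffices to prove that $\cQ_h>0$ for $J>0$.

By (\ref{roots})--(\ref{M}), $\cQ_h$ is a homogeneous function of degree three in $(a,b,c)$. We may thus put $a=1$, $b=t$, and $c=1/w$. Then
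\[
0<w<1,\qquad e=1-w-tw,\qquad 0<t\le\frac e9<\frac19,\qquad \lambda=\frac{(1-t)w}{1+w}.
\]
Lemma~\ref{lem2} gives $0\le\varepsilon\le w/8$. Let $\Lambda:=2wh_0=1+t+w(1-t)$. Using (\ref{M}), $R_b\ge\frac12$, and Lemma~\ref{lem2}, we find
\[
16h_0M\ge\frac{4\Lambda\,t(1+t)}{1+tw}+\frac{\Lambda(1-w)(1-t)^2p}{(1+w)(1+tw)^2}.
\]
For $t\le1/9$ we have
\[
\frac{\Lambda}{1+tw}\ge1+t,\qquad \frac{\Lambda}{1+w}\ge(1+t)(1-2tw),\qquad \frac1{(1+tw)^2}\ge1-2tw.
\]
Since $p\le\frac12$, these imply
\[
16h_0M\ge4t(1+t)^2+(1-t^2)(1-t)(1-w)p-2tw.
\]
Next, $R=(1+t)p+t\varepsilon$ and $0\le e-9t\le1-w-9t$. Therefore
\[
16R\Delta\le(1-t^2)(1-w-9t)p+\tfrac18tw.
\]
Subtract, and use $(1-t)(1-w)-(1-w-9t)\ge8t$ and $8p\ge4-w/2$. The result is
\be
16(h_0M-R\Delta)\ge8t(1+t)-\tfrac{21}{8}tw>0.
\label{ineq1}
\ee

For the last term of (\ref{Q}), Eq.~(\ref{X}) gives
\[
Xa=\frac{t(1+\varepsilon)}{1+w}\le t\left(1-\tfrac{7}{16}w\right),\qquad
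Xb=\frac{t(1-\varepsilon)}{1+tw}\ge t\left(1-\tfrac14w\right).
\]
In particular, $Xa\le Xb$. Also $Xe<0$, because $Xc>0$. Hence
\begin{align*}
16X\Delta&=(Xa-Xb)(e-9t)+(1-t)(e\,Xa+Xe-9Xb)\\
&\le-8t(1-t)+\tfrac94tw,
\end{align*}
and consequently
\be
16X(a^2/2+\Delta)\le8t(1+t)-\tfrac{19}{4}tw.
\label{ineq2}
\ee

Finally, $h_0R_E=R-M-2uR_u\le R$. With (\ref{ineq1}) this gives
\[
h_0(M-\Delta R_E)\ge h_0M-R\Delta>0.
\]
Since $\Delta\ge0$, Eqs.~(\ref{Q}), (\ref{ineq1}), and (\ref{ineq2}) yield $16\cQ_h\ge\frac{17}{8}tw>0$. Thus $G'>0$.

\emph{Step 4: Small intensities.} Let $\eta>1$ be arbitrary and $y\to0$. On $C_y$ we have $w=O(y)$, and $t=bc/(ac)\le2/c<1/\eta^2$. In the normalization $a=1$,
\[
\varepsilon=O(w),\qquad R_b=\tfrac12+O(w),\qquad R_c=\tfrac1{16}(1-t)^2w^2+O(w^3).
\]
Furthermore, $M$ and $R_E$ are $O(w)$, and $h_0R_E=R+O(w)$. Substitution shows that the left-hand sides of (\ref{ineq1}) and (\ref{ineq2}) both equal $8t(1+t)+O(w)$. In the original units we therefore have $\cQ_h=O(y^4)$. Also, $R$ is of order $y$, $M_h/R=O(y)$, and $\tau_E=O(J/y^2)$ by (\ref{tauE}). Equation (\ref{Phi}) now gives $\Phi=O(y^2)$.

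In the limit $y\to0$ the problem is linear, with $R=E/(2\eta^2)$ and $\tau=\eta\,\mathrm{artanh}(2\eta J/E)$. Hence $G(0)=G_0$, and at the endpoint
\[
|\tau_E|=\frac{2\eta^2}{(\eta^2-1)^2y}+O(1),\qquad
\Delta=\frac{(\eta^2-1)(\eta^2-9)}{16\eta^4}\,y^2+O(y^3).
\]
Inserting these in (\ref{Gprime}) proves (\ref{small}). In particular, $G'(0)<0$ for $\eta<3$.

\emph{Step 5: Large intensities.} As $y\to\infty$, $(a,b,c)/y\to(1,0,1)$ uniformly on $C_y$, so $\lambda\to\frac12$. Legendre's relation and $\bK(\frac12)=\Gamma(1/4)^2/(4\sqrt\pi)$ give
\[
p_*:=p(\tfrac12)=\frac{\pi}{2\bK(\frac12)^2}=\frac2{G_\infty}.
\]
At $(a,b,c)=(1,0,1)$, Eqs.~(\ref{Rabc}) and (\ref{REu}) give
\[
R_b=\frac{1+p_*^2}2,\qquad R_c=\frac{p_*^2+2p_*-1}4,\qquad R_u+\frac{R_E}R=\frac32(1+p_*^2).
\]
By homogeneity, $dR/du$ along $C_y$ equals the last of these divided by $y^2$, up to a relative error $O(1/y)$. At the endpoint, $a=y$, $b=2+O(1/y)$, and $c=y+2+2\eta^2+O(1/y)$. With $J=yj$ we obtain
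\[
R=p_*y+\tfrac12(1+\eta^2)(p_*^2+2p_*-1)+(1+p_*^2)\left[1-\tfrac32(1-j^2)\right]+O(1/y).
\]
The square bracket integrates to zero over $0\le j\le1$. Hence $G=2y\int_0^1dj/R$ satisfies (\ref{large}) with $B=(p_*^2+2p_*-1)/p_*^2$, which is the constant defined above. It is positive because $R_c>0$.
\end{proof}

Keeping only the terms displayed in (\ref{small}), with $y=2I$, reproduces (\ref{old}) and (\ref{gms}). We now pass from $G$ to the exact lasing states. Let $g_\infty:=G_\infty/(\eta L)$. Note that $g_m(0)$ is the linear threshold gain of the $m$th mode, because (\ref{scaled}) at $\mu=0$ is the linear problem.

\begin{thm}\label{thm3}
For the Kerr slab with $\eta>1$ and all sufficiently large $m$, the following hold.
\begin{itemize}
\item[(a)] As $y\to\infty$, $g_m(y)$ tends to $g_\infty$ from below, and
\[
I=\frac y2\sim\frac{B(\eta^2+1)+O(m^{-2})}{2\sigma\eta L\,(g_\infty-g_m)}.
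\]
\item[(b)] If $\eta>3$, then $g_m$ is strictly increasing. The $m$th branch has exactly one lasing state, up to a phase, for each $g\in(g_m(0),g_\infty)$, and none for other values of $g$.
\item[(c)] If $1<\eta<3$, then $g_m$ attains its minimum $g_m^{\min}$ at a positive finite intensity. The difference $\min\{g_m(0),g_\infty\}-g_m^{\min}$ is bounded below by a positive constant independent of $m$. For every $g$ with $g_m^{\min}<g<\min\{g_m(0),g_\infty\}$, the branch has at least two lasing states with different intensities.
\end{itemize}
\end{thm}

\begin{proof}
At $\mu=1$ we have $\delta=0$. The oscillation of $\hat\rho$ in (\ref{scaled}) is then independent of $\alpha$, and its mean over each half-period is $p_*$. The condition $j(-m\pi)=0$ becomes $p_*|\ell|=1$, so $\eta Lg_m=G_\infty$ exactly.

By Theorem~\ref{thm1}, $\eta Lg_m-G=O(m^{-2})$ in $C^1[0,1]$ as a function of $\mu$. By (\ref{large}), $dG/d\mu>0$ at $\mu=1$, and (a) follows. For $\eta>3$, Theorem~\ref{thm2} shows that $dG/d\mu>0$ on all of $[0,1]$, which gives (b). For $\eta<3$, this derivative is negative at $\mu=0$ and positive at $\mu=1$. The minimum of $G$ is therefore smaller than both end values. Uniform convergence and the intermediate value theorem give (c).
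\end{proof}

For $\eta>3$, Theorems~\ref{thm1} and~\ref{thm3} show that no lasing state with small $\gamma$ has $g\ge g_\infty$. Since $G_0>4$, we have $g_\infty<1.1\,g_{th}$. The whole range of intensities is thus traversed within ten percent of the threshold gain.

For $\eta<3$, the slab has lasing states with $g<g_{th}$. If $G_0>G_\infty$, which happens for $\eta$ below approximately $2.04$, it has such states of arbitrarily high intensity.

Along a fixed branch $k_m$ tends to zero as $y\to\infty$, but the divergence of the intensity is not caused by this drift. By (\ref{law}), $k_mL=\eta Lg_m/\gamma_m$ lies between two positive multiples of $m/\sqrt{N(y)}$. For any prescribed $k$ and every large $m$, there is therefore a $y_m$ of order $m^2$ with $k_m(y_m)=k$. These states have a common wavelength and unbounded intensities. Their gains tend to $g_\infty$, and their $\gamma$ tends to $G_\infty/(kL)$, which is small for a thick slab.

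\section{Concluding Remarks}

We have replaced the first-order law (\ref{old}) by the relation $\eta Lg=G(2I)$, proved it with an error estimate, and shown that it accounts for all lasing states with small $\gamma$. For a Kerr slab of fixed index, the absence of lasing states below threshold holds at all intensities when $\eta>3$ and fails when $\eta<3$. Linear growth of the output holds only near threshold. The results carry over to two related settings.
\begin{itemize}
\item[-] Complex conjugation turns lasing states into perfectly absorbed waves. Theorems~\ref{thm1}--\ref{thm3} therefore describe the corresponding coherent perfect absorbers, with $g$ read as the attenuation coefficient.
\item[-] A TE wave emitted at an angle $\varphi$ obeys (\ref{helm}) with $k$, $N$, and $\gamma$ replaced by $k\cos\varphi$, $(N-\sin^2\varphi)/\cos^2\varphi$, and $\gamma/\cos^2\varphi$. The gain function is increasing if and only if $\eta^2+8\sin^2\varphi\ge9$. The critical angle found at first order in \cite{GMS} thus decides monotonicity at all intensities.
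\end{itemize}

Some questions remain open. We have not shown that the turning point for $\eta<3$ is unique, and we have not computed $m_0$ and $\gamma_0$. At $\eta=3$ we have proved monotonicity for $G$ but not for the individual $g_m$. Finally, our results concern stationary solutions of (\ref{helm}). Their stability depends on the dynamics of the gain medium, which this model does not specify.

\end{document}
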